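# Empirical tail copulas for functional data: exact conditions and arbitrarily many sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einmahl and Segers (2021) gave sufficient conditions for the asymptotic normality of the empirical tail copulas of a continuous process, uniformly over all sets of at most $D$ sites, with $D$ fixed. We obtain conditions that are necessary and sufficient, and that also cover $D=\infty$. For smooth processes on an interval, asymptotic normality then holds uniformly over all finite sets of sites. This is impossible for Brown–Resnick dependence in dimension two or more. For rough processes, the asymptotic expansion of the estimator holds uniformly over all sets of $o(\sqrt k/\log k)$ sites, where $k$ is the number of tail observations. This range is optimal.

## 1. Introduction

The extremal dependence of a random continuous function on a compact metric space $T$ is described by the tail copulas of its finite-dimensional margins. For a single margin, asymptotic normality of the rank-based estimator is classical; see Drees and Huang (1998), Einmahl, Krajina and Segers (2012) and Bücher and Dette (2013). For functional data, Einmahl and Lin (2006) treated the univariate tail empirical processes. Einmahl and Segers (2021), henceforth [ES], proved asymptotic normality of the empirical tail copulas jointly over all margins of dimension at most $D<\infty$. They assumed an entropy condition, a bias condition, and three regularity properties of the tail copulas.

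The closest later work is by Bücher, Choi, Effertz and Volgushev (2026), which builds on Bücher and Pakzad (2024). Under quantitative smoothness assumptions, they bound the linearization error of the empirical stable tail dependence function over collections of $m$-variate margins. Their bounds contain a term of order at least $m^{3/2}k^{-1/4}$, so they require $m=o(k^{1/6})$. On the other hand, they need no functional structure, and they give finite-sample rates, which we do not.

The purpose of this paper is to determine exactly when the conclusion of [ES] holds, and how far the bound on the number of sites can be relaxed.

- For every $2\le D\le\infty$ we characterize uniform asymptotic normality (Theorem 3). For finite $D$, it holds if and only if the univariate tail empirical process is asymptotically tight, the bias is negligible, and every *bivariate* tail copula is differentiable or comonotone.
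- On $T=[0,1]$, the result holds over *all* finite sets of sites for a class of smooth processes that includes the Smith model (Corollary 2).
- For rough processes, the asymptotic expansion is uniform over $D_n=o(\sqrt k/\log k)$ sites (Theorem 4).
- For the Pareto process of [ES], the expansion fails beyond this range, and there is no tight limit for any $D_n\to\infty$. On $[0,1]^r$ with $r\ge2$, no process with nondegenerate Brown–Resnick tail dependence allows $D=\infty$ (Theorem 5).

The role of differentiability in fixed dimension is discussed in Segers (2012) and Bücher, Segers and Volgushev (2014). Instead of studying partial derivatives, we control the chance that two distant points nearly attain the minimum in the spectral representation of the tail copula. The resulting estimates do not depend on the number of sites.

Section 2 treats tail empirical processes, Section 3 contains the main result, and Section 4 lets the number of sites grow. Their proofs are in Sections 5, 6 and 7, respectively. Appendix A contains four auxiliary lemmas.

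## 2. Tail empirical processes

Let $\xi_1,\xi_2,\ldots$ be i.i.d. in $C(T)$. Let $F_t$ be the distribution function of $\xi_1(t)$, and put $U_i(t)=1-F_t(\xi_i(t))$.

A *point* $p=(t,x)$ has a *site* $t\in T$ and a *level* $x$. A *configuration* is a finite tuple $v=(p_1,\ldots,p_d)$ of points $p_j=(t_j,x_j)$. For $1\le D\le\infty$, let $\mathcal V_D$ be the set of configurations of length at most $D$ with levels in $[0,M]$. Unless $M$ is specified, statements about $\mathcal V_D$ are meant for every $M>0$. The first condition is in force throughout, for the value of $D$ under discussion.

**Condition 1.** Each $F_t$ is continuous, $k=k_n\to\infty$, $k/n\to0$, and for every $v\in\mathcal V_{2D}$ the limit
$$R(v)=\lim_{s\downarrow0}s^{-1}\,\mathbb P\{U_1(t_j)<sx_j\text{ for all }j\}$$
exists.

We write $R_{s,t}(x,y)$ for $R((s,x),(t,y))$. Put
$$a=k^{-1/2},\quad V_i=\tfrac nkU_i,\quad \nu_n=\tfrac nk\mathbb P(V_1\in\cdot\,),\quad W_n(f)=a\sum_{i=1}^n\{f(V_i)-\mathbb Ef(V_i)\},$$
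and identify sets with their indicators. With $A(v)=\{\omega\in C(T):\omega(t_j)<x_j\text{ for all }j\}$, define
$$G_n(v)=\frac1k\sum_{i=1}^n1\{V_i\in A(v)\},\qquad E_n(v)=\nu_n(A(v)),$$
$$W_n(v)=\sqrt k\{G_n(v)-E_n(v)\},\qquad b_n(v)=\sqrt k\{E_n(v)-R(v)\}.$$
These functions and $R$ are zero if some level is nonpositive. The operations $cv$ and $v+h$ act on the levels. Here $h$ can be a scalar, a vector, or a function on points, in which case $x_j$ becomes $x_j+h(p_j)$.

For any set of at most $2D$ sites there are nonnegative random variables $B(t_j)$ with mean one such that, for configurations on these sites,
$$R(v)=\mathbb EX_*,\qquad X_*=\min_jX_j,\qquad X_j=x_jB(t_j);\tag{1}$$
see Falk (2019). Expectations of $1$-homogeneous functions of $B$ do not depend on the choice of $B$. If the smallest level $m$ is positive, then $R(v+u)\le(1+u/m)R(v)$ for $u\ge0$, and $R(v)\le m$. If $m\le0$, then $R(v+u)\le u$. Thus, whatever the length of $v$,
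$$0\le R(v+u)-R(v)\le u,\qquad u\ge0.\tag{2}$$

By Lindeberg's theorem, the finite-dimensional distributions of $W_n$ converge to those of a centered Gaussian process $W$ with covariance $R(v,w)$, where $(v,w)$ denotes concatenation. Its standard deviation semimetric $\rho$ satisfies $\rho^2(v,w)=\mathbb E|X_*(v)-X_*(w)|$.

**Condition $2_D$.** The sequence $W_n$ is asymptotically tight in $\ell^\infty(\mathcal V_D)$.

Under this condition $W_n\rightsquigarrow W$, the space $(\mathcal V_D,\rho)$ is totally bounded, and $W_n$ is asymptotically uniformly $\rho$-equicontinuous in probability (van der Vaart and Wellner, 1996, Section 1.5). For finite $D$, the next two conditions are Conditions 7 and 8 of [ES].

**Condition $3_D$.** For every $K>0$, we have $b_n(v+ah)-b_n(v)\to0$ uniformly in $v\in\mathcal V_D$ and in vectors $h$ with entries in $[-K,K]$.

**Condition $4_D$.** We have $b_n\to0$ uniformly on $\mathcal V_D$.

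Condition $4_D$ implies Condition $3_D$. Moving the levels in steps of size at most $a$, we see that Condition $3_D$ and (2) give
$$E_n(v)\to R(v),\qquad E_n(v+u)-E_n(v)\le2u+o(a),\tag{3}$$
uniformly over bounded levels and bounded $u\ge0$.

The *width* of a set $\mathcal C$ of configurations is $\nu_n\bigl(\bigcup_{v\in\mathcal C}A(v)\setminus\bigcap_{v\in\mathcal C}A(v)\bigr)$.

**Condition 5.** For every $M$ there are $c$ and $n_0$ with the following property. For each $\varepsilon\in(0,1/2]$, the set $\mathcal V_1$ has a Borel partition into at most $\varepsilon^{-c}$ cells, whose widths are at most $\varepsilon+1/k$ for all $n\ge n_0$.

This holds if Condition 4 of [ES] holds with polynomial covering numbers; see Step 5 in the proof of their Theorem 1.

For $T=[0,1]$ and $\beta\in(0,1]$, let $\mathcal H_L$ be the set of differentiable functions $\phi$ with $|\phi'|\le L$ and $|\phi'(s)-\phi'(t)|\le L|s-t|^\beta$.

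**Condition 6.** We have $T=[0,1]$, and there are $\beta\in(0,1]$ and $\alpha>1+2/\beta$ with the following property. For every $M$ there are $C$ and $r_n=o(a)$ such that, for all large $n$ and all $L\ge1$, the set
$$\mathcal G_{n,L}=\{\omega:\|\omega\wedge M-\phi\wedge M\|_\infty\le r_n\text{ for some }\phi\in\mathcal H_L\}$$
satisfies $\nu_n(\mathcal G_{n,L}^c)\le CL^{-\alpha}+r_n$.

**Theorem 1.**

(a) *For finite $D$, Conditions $2_D$ and $2_1$ are equivalent.*

(b) *Condition 5 implies Condition $2_1$.*

(c) *Conditions $3_\infty$ and 6 imply Condition $2_\infty$.*

## 3. Rank-based empirical tail copulas

Let $\operatorname{rank}_{n,i}(t)=\#\{l\le n:\xi_l(t)\le\xi_i(t)\}$. The empirical tail copula is
$$\hat R_n(v)=\frac1k\sum_{i=1}^n1\{\operatorname{rank}_{n,i}(t_j)>n-kx_j+1\text{ for all }j\}.$$
We consider the empirical tail copula process $Z_n=\sqrt k(\hat R_n-R)$ and its penultimate version $\hat W_n=\sqrt k(\hat R_n-E_n)$.

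Let $J$ be the first index at which the minimum in (1) is attained. Put $\mu_j=\mathbb E[B(t_j)1\{J=j\}]$ if all levels are positive, and $\mu_j=0$ otherwise. Then $\sum_j\mu_jx_j=R(v)$, so $\sum_j\mu_j\le1$. At positive levels, $(\mu_j)_j$ is a supergradient of the concave function $R$. It is therefore the gradient whenever that exists. Define
$$\mu_v(h)=\sum_j\mu_jh(p_j),\qquad \hat W(v)=W(v)-\mu_v(W),$$
$$\Delta_n(v)=\hat W_n(v)-W_n(v)+\mu_v(W_n).$$
We measure near ties between distant points by
$$\tau(v;\delta,u)=\mathbb E\bigl[X_*\,1\{\exists\, i,j:\rho(p_i,p_j)>\delta,\ X_i\vee X_j<(1+u)X_*\}\bigr].$$

**Condition $7_D$.** For every $\delta>0$, $\ \lim_{u\downarrow0}\sup_{v\in\mathcal V_D}\tau(v;\delta,u)=0$.

Call a bivariate tail copula *regular* if it is differentiable on $(0,\infty)^2$ or equal to $x\wedge y$. Call $B$ *log-Gaussian* if $B=\exp(\Gamma-\frac12\operatorname{var}\Gamma)$, where $\Gamma$ is a continuous centered Gaussian process with $\operatorname{var}\{\Gamma(s)-\Gamma(t)\}>0$ for $s\ne t$. This is the Brown–Resnick dependence structure.

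**Proposition 1.**

(a) *For $2\le D<\infty$, Condition $7_D$ holds if and only if every pointwise limit of a sequence $R_{s_m,t_m}$ is regular.*

(b) *Let (1) hold with a continuous process $B$ such that $\mathbb E\max B<\infty$. Suppose that for each compact $F\subset T\times(0,\infty)$, almost surely, $\min_{(t,x)\in F}xB(t)$ is zero or is attained at only one point. Then Condition $7_\infty$ holds. This applies to every log-Gaussian $B$.*

**Theorem 2.** *Let $2\le D\le\infty$. Under Conditions $2_D$, $3_D$ and $7_D$, we have $\sup_{\mathcal V_D}|\Delta_n|\to0$ in probability and $\hat W_n\rightsquigarrow\hat W$ in $\ell^\infty(\mathcal V_D)$.*

We say that $Z_n$ is *asymptotically normal on $\mathcal V_D$* if, for every $M$, it converges weakly in $\ell^\infty(\mathcal V_D)$ to some tight, centered Gaussian process. Our main result assumes nothing beyond Condition 1.

**Theorem 3.** *Let $2\le D\le\infty$. Then $Z_n$ is asymptotically normal on $\mathcal V_D$ if and only if Conditions $2_D$, $4_D$ and $7_D$ hold. In that case the limit is $\hat W$.*

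**Corollary 1.** *Let $2\le D<\infty$. Then $Z_n$ is asymptotically normal on $\mathcal V_D$ if and only if Conditions $2_1$ and $4_D$ hold and every $R_{s,t}$ is regular.*

**Corollary 2.** *Under Conditions $4_\infty$, 6 and $7_\infty$, we have $Z_n\rightsquigarrow\hat W$ in $\ell^\infty(\mathcal V_\infty)$.*

**Remark 1** (Comparison with [ES]). Their Condition 4 implies our Condition $2_1$, by their Theorem 1. Their completeness assumption (R2) then makes the family $\{R_{s,t}\}$ closed under pointwise limits, and (R1) and (R3) make its members regular. Thus Theorems 2 and 3 contain their Theorem 2 and Corollary 2.

**Example 1** (Pareto processes). Let $T=[0,1]^r$ and $\xi=YB$. Here $Y$ is standard Pareto, and $B$ is an independent log-Gaussian process with Hölder continuous paths. Suppose $k^{1+\eta}=O(n)$ for some $\eta>0$. Condition $7_\infty$ holds by Proposition 1. All moments used below are finite by Fernique's theorem.

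Put $V'=n/(k\xi)$. Then $V(t)$ is the value at $V'(t)$ of the nondecreasing function $y\mapsto\mathbb E\min\{n/k,yB(t)\}$. Hence, for large $n$ and all $x\le M$,
$$V\le V',\qquad\{V(t)<x\}\subset\{V'(t)<x+k^{-2}\}.\tag{4}$$
Also $\frac nk\mathbb P\{V'\in A(v)\}=\mathbb E\min(n/k,X_*)=R(v)+O(k^{-2})$ uniformly on $\mathcal V_\infty$. With (2), this gives Condition $4_\infty$. A cell $I\times[x,y]$ has width at most $\mathbb E[(y+k^{-2})\sup_IB-x\inf_IB]$, which gives Condition 5.

Now let $r=1$ and let $\Gamma$ have a $\beta$-Hölder derivative. Let $\Lambda$ be the least constant such that $(\max B)/B\in\mathcal H_\Lambda$. In Condition 6 take $r_n=k^{-2}$, with $\phi=V'$ if $\min V'<M$ and $\phi\equiv M$ otherwise. The exceptional set has $\nu_n$-measure at most $M\,\mathbb E[(\max B)1\{M\Lambda>L\}]$, which is $O(L^{-\alpha})$ for every $\alpha$. So Corollary 2 applies.

**Example 2** (Smith model). Let $T=[0,1]$, let $\varphi$ be a centered normal density, and let $(S_i,Y_i)$ be the points of a unit-rate Poisson process on $\mathbb R\times(0,\infty)$. Put $g_i(t)=Y_i/\varphi(S_i-t)$ and $1/\xi=\min_ig_i$, so that $V=\frac nk(1-e^{-1/\xi})$. Representation (1) holds with a log-Gaussian $B$; see Example 1 of [ES].

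Let $\overline\varphi(s)$ and $\underline\varphi(s)$ be the maximum and minimum of $\varphi(s-\cdot)$ on $T$, and let $u=2Mk/n$. Consider the event that some $g_i$ has minimum at most $u$ and exceeds another $g_l$ somewhere. By Mecke's formula, its probability is at most
$$\tfrac12u^2\int\overline\varphi\ \int\overline\varphi^{\,2}/\underline\varphi=O(k^2/n^2).$$
Off this event, either $V\ge M$ everywhere, or $1/\xi$ equals a single $g_i$ with minimum at most $u$.

The probability that some $g_i$ belongs to $A(w)$ is $1-e^{-R(w)}$. It follows that $E_n=R+O(k/n)$ uniformly on $\mathcal V_\infty$. In the second alternative above, the first two derivatives of $V$ are bounded by $Ce^{C|S_i|}$. The expected number of indices with $\min g_i\le u$ and $Ce^{C|S_i|}>L$ is $u\,O(L^{-\alpha})$ for every $\alpha$. Thus Corollary 2 applies if $k^{3/2}=o(n)$, the same restriction that [ES] use for fixed $D$.

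## 4. A growing number of sites

Condition $2_\infty$ can fail for rough processes. The expansion nevertheless extends far beyond bounded $D$.

**Theorem 4.** *Assume Conditions $2_1$, $3_\infty$ and $7_\infty$.*

(a) *If $\mathcal U_n\subset\mathcal V_\infty$ are nonrandom finite sets with $\log|\mathcal U_n|=o(\sqrt k)$, then $\max_{\mathcal U_n}|\Delta_n|\to0$ in probability. For any $m$ sequences $v_{n,1},\ldots,v_{n,m}$ in $\mathcal V_\infty$, with $m$ fixed, the bounded Lipschitz distance between the laws of $(\hat W_n(v_{n,l}))_l$ and $(\hat W(v_{n,l}))_l$ tends to zero.*

(b) *If Condition 5 holds and $D_n\log k=o(\sqrt k)$, then $\sup_{\mathcal V_{D_n}}|\Delta_n|\to0$ in probability.*

Part (a) does not restrict the lengths of the configurations. For instance, it covers the joint exceedance coefficients of all rectangles in an observation grid of size polynomial in $k$.

The next theorem shows that the range in (b) is exact. It also shows that Corollary 2 extends neither to Brownian paths nor to higher-dimensional domains.

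**Theorem 5.**

(a) *In Example 1, let $\Gamma$ be standard Brownian motion on $[0,1]$, and let $M=2$. Then $\sup_{\mathcal V_{D_n}}|\Delta_n|\to0$ in probability if and only if $D_n\log k=o(\sqrt k)$. Moreover, $\sup_{\mathcal V_{D_n}}|Z_n|\to\infty$ in probability whenever $D_n\to\infty$.*

(b) *If $T=[0,1]^r$ with $r\ge2$, and (1) holds with a log-Gaussian $B$, then $Z_n$ is not asymptotically normal on $\mathcal V_\infty$.*

In particular, the Smith model on $[0,1]^r$ allows $D=\infty$ exactly when $r=1$. This parallels the fact that convex sets form a Donsker class for the uniform distribution on the square but not on the cube (Bolthausen, 1978; Dudley, 1999).

**Remark 2** (Scope). Theorem 4(b) is a linearization. We do not claim a Gaussian coupling in the supremum norm over $\mathcal V_{D_n}$. Nor do we treat ordinary empirical copulas ($k=n$), since our proofs use homogeneity.

## 5. Proofs for the results of Section 2

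Constants $C$ may change from line to line, and $\operatorname{osc}(z,\mathcal C)=\sup_{v,w\in\mathcal C}|z(v)-z(w)|$. Our empirical processes are jointly measurable and indexed by Borel subsets of Polish spaces. Their suprema, and the selections made below, can therefore be taken universally measurable.

We use two standard inequalities. Let $\mathcal F_1,\ldots,\mathcal F_N$ be classes of functions with $|f|\le1$ and $\nu_n(f^2)\le\sigma^2$, and put $S_l=\sup_{\mathcal F_l}|W_n(f)|$. Talagrand's inequality (Bousquet, 2002) and a union bound give
$$\mathbb E\max_lS_l\le C\Bigl\{\max_l\mathbb ES_l+\sigma\sqrt{\log2N}+a\log2N\Bigr\}.\tag{5}$$
For singletons, $\mathbb ES_l\le\sigma$. Symmetrization and Hoffmann-Jørgensen's inequality (Ledoux and Talagrand, 1991, Proposition 6.8) give an absolute constant $c_0>0$ such that
$$\mathbb P(S_1>\varepsilon)\le c_0\quad\Longrightarrow\quad\mathbb ES_1^2\le C(\varepsilon+a)^2.\tag{6}$$
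We check tightness by the finite partition criterion in van der Vaart and Wellner (1996, Theorem 1.5.6).

**Lemma 1.** *Let $D<\infty$ and let $E_n\to R$ uniformly on $\mathcal V_{2D}$. Suppose that, for each $\varepsilon>0$, finitely many Borel sets $\mathcal C$ with $\limsup_n\mathbb E\operatorname{osc}(W_n,\mathcal C)\le\varepsilon$ cover $\mathcal V_D$. Then Condition $2_D$ holds.*

*Proof.* Let $N$ be the number of covering sets. By Fatou's lemma, $W$ has expected oscillation at most $\varepsilon$ on every finite subset of each of them. By Sudakov's minoration, each can be split into at most $\exp(C\varepsilon^2/\delta^2)$ cells of $\rho$-diameter at most $\delta$. Within these cells, $\nu_n(A(v)\triangle A(w))\le\delta^2+o(1)$ uniformly. By (5), the expected largest oscillation of $W_n$ over the cells has upper limit at most $C(\varepsilon+\delta\sqrt{\log2N})$. Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$. ∎

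**Lemma 2.** *Let $0<\theta<1$ and $r_n=o(a)$. Suppose that for each $\varepsilon\in(0,1/2]$ the set $\mathcal V_D$ has a partition into at most $\exp(C\varepsilon^{-\theta})$ cells, of widths at most $C\varepsilon+r_n$ for all $n\ge n_0$. Then Condition $2_D$ holds.*

*Proof.* For $\varepsilon=2^{-j}$, let $A_j^+(v)$ and $A_j^-(v)$ be the union and the intersection of the sets $A(w)$ over the cell of $v$. Choose $m=m_n$ with $2^{-m}\asymp r_n\vee(a/\log k)$. Then, uniformly in $v$,
$$W_n(A_m^-(v))-o(1)\le W_n(v)\le W_n(A_m^+(v))+o(1).$$
Join $A_m^\pm(v)$ to $A_l^+(v)$ through $A_{m-1}^+(v),A_{m-2}^+(v),\ldots$. At stage $j$ there are at most $\exp(C2^{j\theta})$ links, each with a symmetric difference of measure at most $C2^{-j}$. By (5),
$$\mathbb E\sup_v|W_n(v)-W_n(A_l^+(v))|\le C\sum_{j=l}^m\bigl(2^{-j(1-\theta)/2}+a2^{j\theta}\bigr)+o(1).$$
This tends to zero as $n\to\infty$ and then $l\to\infty$. ∎

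*Proof of Theorem 1.* (a) This is a triangular-array version of the stability of Donsker classes under products (van der Vaart and Wellner, 1996, Section 2.10). Assume Condition $2_1$. By (6), $\mathcal V_1$ has a finite partition into cells with $\limsup_n\mathbb E\operatorname{osc}(W_n,\mathcal C)^2\le\varepsilon^2$.

Computing variances gives $\nu_n(A(p)\triangle A(q))\le\varepsilon^2+o(1)$ uniformly within cells. So $E_n$ oscillates by at most $2D\varepsilon^2+o(1)$ on any product of at most $2D$ cells. Its convergence on $\mathcal V_{2D}$ is therefore uniform.

Let $W_n^\circ(v)=a\sum_ie_i1\{V_i\in A(v)\}$, with independent random signs $e_i$. Maurer's (2016) inequality states that, for any function $\Phi$ that is $1$-Lipschitz in the Euclidean norm,
$$\mathbb E\sup_z\sum_ie_i\Phi(z_i)\le\sqrt2\,\mathbb E\sup_z\sum_{i,j}e_{ij}z_{ij}.$$
Apply it conditionally on the data, with $\Phi=\min$. Together with symmetrization and desymmetrization, it gives, for $\mathcal C=\mathcal C_1\times\cdots\times\mathcal C_d$,
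$$\mathbb E\operatorname{osc}(W_n,\mathcal C)\le2\,\mathbb E\operatorname{osc}(W_n^\circ,\mathcal C)\le2\sqrt2\sum_j\mathbb E\operatorname{osc}(W_n^\circ,\mathcal C_j)\le4\sqrt2D\varepsilon+o(1).$$
The centering costs $O(\sqrt{k/n})$ in the last step. Now apply Lemma 1.

(b) This is a special case of Lemma 2.

(c) Use Condition 6 with $M+9$ in place of $M$, and put $L=\varepsilon^{-1/\alpha}$. Given $v$, take the subconfiguration provided by Lemma 6. Round its sites down to multiples of $\varepsilon/L$ and its levels down to multiples of $\varepsilon$. The result $v_\varepsilon$ satisfies $|m_v-m_{v_\varepsilon}|\le6\varepsilon$ on $\mathcal H_L$, in the notation of that lemma. With $u=6\varepsilon+2r_n$, we obtain
$$A(v_\varepsilon-u)\cap\mathcal G_{n,L}\subset A(v)\subset A(v_\varepsilon+u)\cup\mathcal G_{n,L}^c.$$
Partition $\mathcal V_\infty$ according to the value of $v_\varepsilon$. By (3), the widths are at most $C\varepsilon+o(a)$. The logarithm of the number of cells is at most $C\varepsilon^{-\theta(1+1/\alpha)}\log(1/\varepsilon)$, where $\theta=(2+\beta)/(2+2\beta)$. Since $\alpha>1+2/\beta$ is equivalent to $\theta(1+1/\alpha)<1$, Lemma 2 applies. ∎

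## 6. Proofs for the results of Section 3

Let $I(t,x)=\{i:\operatorname{rank}_{n,i}(t)>n-kx+1\}$. The following lemma allows ties in the sample.

**Lemma 3.** *If $G_n(t,y)<x$, then $\{i:V_i(t)<y\}\subset I(t,x)$. If $G_n(t,y)\ge x$, the reverse inclusion holds.*

*Proof.* The number of observations exceeding $\xi_i(t)$ is $n-\operatorname{rank}_{n,i}(t)$. It is at most $kG_n(t,y)-1$ if $V_i(t)<y$, and at least $kG_n(t,y)$ otherwise. ∎

For $h\in\ell^\infty(\mathcal V_1)$ put
$$\psi_{n,v}(h)=\{R(v+ah)-R(v)\}/a.$$
Both $\psi_{n,v}$ and $\mu_v$ are $1$-Lipschitz for the supremum norm $\|\cdot\|$ on $\mathcal V_1$, the former by (2). Let $\mathbb C$ be the space of uniformly $\rho$-continuous functions on $\mathcal V_1$ that vanish at level zero. Under Condition $2_1$, it is a separable Banach space that contains the paths of $W$ on $\mathcal V_1$.

**Lemma 4.** *Assume Condition $2_1$.*

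(a) *Under Condition $7_D$, we have $\sup_{v\in\mathcal V_D}|\psi_{n,v}(\pm W_n)\mp\mu_v(W_n)|\to0$ in probability.*

(b) *If Condition $7_D$ fails, then for some $M$ there are $v_n\in\mathcal V_D$, with levels bounded away from zero, such that $\limsup_n\mathbb E\psi_{n,v_n}(W)<0$.*

*Proof.* (a) By the Lipschitz properties and the extended continuous mapping theorem, it suffices to treat a fixed $h\in\mathbb C$ in place of $\pm W_n$. Given $\varepsilon>0$, choose $L$ with $|h(t,x)|\le\varepsilon+Lx$.

Suppose some level of $v$ is at most $\varepsilon/L$. Then homogeneity and (2) bound both $|\psi_{n,v}(h)|$ and $|\mu_v(h)|$ by $\varepsilon+LR(v)\le2\varepsilon$, for large $n$.

For the remaining $v$, we use that $g(t,x)=h(t,x)/x$ is bounded by some $K>0$ on $T\times[\varepsilon/L,M]$. It is also uniformly $\rho$-continuous there, with modulus $\omega_g$, say. Write $g_j=g(p_j)$, and let $J'$ minimize $X_j(1+ag_j)$. If $aK<1/3$, then
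$$X_*(1+ag_{J'})\le\min_jX_j(1+ag_j)\le X_*(1+ag_J),$$
and $X_{J'}<(1+3aK)X_*$ whenever $X_*>0$. Since $\mu_v(h)=\mathbb E[X_*g_J]$, it follows that
$$0\le\mu_v(h)-\psi_{n,v}(h)\le\mathbb E\bigl[X_*|g_J-g_{J'}|\bigr]\le M\omega_g(\delta)+2K\tau(v;\delta,3aK).$$
Let $n\to\infty$, then $\delta\downarrow0$, and then $\varepsilon\downarrow0$.

(b) As $\tau$ is monotone in $u$, there are $c,\delta>0$ and $v_n$ with $\tau(v_n;\delta,a^2)\ge c$. All levels of $v_n$ are then at least $c$. On the event in the definition of $\tau$, let $(i,j)$ be the first pair that realizes it. Off that event, put $i=j=J$.

Take $W$ independent of $B$, and put $g_l=W(p_l)/x_l$. If $a\|W\|<c$, then
$$\psi_{n,v_n}(W)\le\mathbb E_B[X_*(g_i\wedge g_j)]+2aM.$$
The event $a\|W\|\ge c$ contributes $o(1)$ to the expectations of both sides. For fixed $i,j$ we have $\operatorname{var}(g_i-g_j)=\rho^2(p_i,p_j)/(x_ix_j)$, and hence
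$$\mathbb E_W(g_i\wedge g_j)=-\rho(p_i,p_j)/\sqrt{2\pi x_ix_j}.$$
The upper limit in the statement is thus at most $-c\delta/(M\sqrt{2\pi})$. ∎

**Lemma 5.** *Assume Conditions $2_1$, $3_D$ and $7_D$, and let $\varepsilon>0$. Uniformly in $v\in\mathcal V_D$ and in $h$ with $\|h-W_n\|\le\varepsilon$,*
$$|\Delta_n(v)|\le\max_\pm|W_n(v^\pm)-W_n(v)|+3\varepsilon+o_p(1),\qquad v^\pm=v-ah\pm2a\varepsilon.$$

*Proof.* Let $y^\pm=x-aW_n(t,x)\pm a\varepsilon$. With probability tending to one, $|W_n(t,y^\pm)-W_n(t,x)|<\varepsilon$ for all $(t,x)\in\mathcal V_1$. On this event $G_n(t,y^+)\ge x$, and either $y^-\le0$ or $G_n(t,y^-)<x$. Lemma 3 then gives $G_n(v^-)\le\hat R_n(v)\le G_n(v^+)$. Finally,
$$\sqrt k\{G_n(v^\pm)-E_n(v)\}=W_n(v^\pm)+\psi_{n,v}(-h\pm2\varepsilon)+b_n(v^\pm)-b_n(v).$$
Apply Lemma 4(a) and Condition $3_D$. ∎

*Proof of Theorem 2.* Take $h=W_n$ in Lemma 5, replacing negative levels by zero. By (2), $\rho^2(v,v^\pm)\le2a(\|W_n\|+2\varepsilon)$. Equicontinuity of $W_n$ on $\mathcal V_D$ gives the expansion. Weak convergence follows because $z\mapsto(z(v)-\mu_v(z))_v$ is a bounded linear map. ∎

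*Proof of Proposition 1.* (a) We have $\tau(v;\delta,u)\le\sum_{i<j}\tau((p_i,p_j);\delta,u)$, so we may take $D=2$. Write a bivariate tail copula as $\int\min\{xw,y(1-w)\}\,H(dw)$, with $H$ its spectral measure on $[0,1]$. Pointwise convergence corresponds to weak convergence of $H$. Differentiability means that $H$ has no atom in $(0,1)$.

Suppose $\tau(v_m;\delta,1/m)\ge c>0$ for all $m$. Along a subsequence, the levels converge to some $x,y\ge c$ and the spectral measures converge to some $H$. Then $H$ has an atom at $y/(x+y)$, and $\int|xw-y(1-w)|\,H(dw)\ge\delta^2$. So $H$ has an interior atom but is not a point mass, and the limit is not regular.

Conversely, suppose that a limit $H$ has an atom at $w_0\in(0,1)$ and is not a point mass. Take levels $(1-w_0,w_0)$. For some $\delta>0$, the two points are eventually more than $\delta$ apart. By the portmanteau theorem, $\liminf_m\tau(v_m;\delta,u)\ge w_0(1-w_0)H\{w_0\}$ for every $u>0$.

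(b) Suppose again that $\tau(v_m;\delta,1/m)\ge c>0$. Along a subsequence, the point sets of the $v_m$ converge in Hausdorff distance to a compact set $F\subset T\times[c,M]$. The semimetric $\rho$ is continuous on $\mathcal V_1$. So if the near-tie event occurs infinitely often, there are two distinct minimizers in $F$. Hence the integrand in $\tau$ tends to zero almost surely, and dominated convergence gives a contradiction.

For log-Gaussian $B$ we use the argument of Kim and Pollard (1990, Lemma 2.6). Distinct minimizers have distinct sites. Given $s\ne t$, put $\zeta=\Gamma(s)-\Gamma(t)$ and write $\Gamma=\Gamma_0+\zeta\phi$, with $\Gamma_0$ independent of $\zeta$. The nonrandom function $\phi$ is continuous, and $\phi(s)-\phi(t)=1$. Choose closed neighborhoods with $\inf_{N_s}\phi>\sup_{N_t}\phi$. Consider the minima of $\log\{xB\}$ over the parts of $F$ with sites in $N_s$ and in $N_t$. Their difference is strictly increasing in $\zeta$, so it vanishes with probability zero. Countably many sets $N_s\times N_t$ cover all pairs of distinct sites. ∎

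*Proof of Theorem 3.* Sufficiency follows from Theorem 2. For necessity, let $Z_n\rightsquigarrow Z$, with $Z$ tight, centered and Gaussian.

*Step 1: Inverting the rank transformation.* Let $m_u(z)$ be the supremum of $z(v)-z(w)$ over configurations with the same sites and $v\le w\le v+u$. Monotonicity of $\hat R_n$ and (2) give $m_u(Z_n)\le\sqrt k\,u$. So $Z_n$ belongs to the closed set $\{z:\lim_{u\downarrow0}m_u(z)=0\}$. By the portmanteau theorem, so does $Z$ almost surely, and by symmetry so does $-Z$.

Consequently, changing the levels by at most $u_n\to0$ changes $Z_n$ by $o_p(1)$, uniformly on $\mathcal V_D$. The levels of $v+aW_n$ are the numbers $G_n(p_j)$, so Lemma 3 gives
$$\hat R_n(v+aW_n)\le G_n(v)\le\hat R_n(v+aW_n+a^2).$$
It follows that
$$W_n(v)+b_n(v)=Z_n(v)+\psi_{n,v}(W_n)+o_p(1),\tag{7}$$
uniformly over those $v\in\mathcal V_D$ for which $\max_j|W_n(p_j)|\le k^{1/4}$.

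Along any nonrandom sequence in $\mathcal V_2$, all random terms in (7) are $O_p(1)$. Thus $\sup_{\mathcal V_2}|b_n|=O(1)$. Each $E_n$ is continuous on the compact set $\mathcal V_2$, so $R$ is continuous there too.

In Steps 2 and 3 we assume Condition $2_1$, which is proved in Step 4. Under this assumption (7) holds uniformly on $\mathcal V_D$, and the preceding argument gives $\sup_{\mathcal V_D}|b_n|=O(1)$.

*Step 2: Condition $7_D$.* Suppose that it fails, and take $v_n$ from Lemma 4(b). Along a subsequence, the $1$-Lipschitz maps $\psi_n=\psi_{n,v_n}$ converge pointwise on $\mathbb C$ to a $1$-Lipschitz map $\psi$ with $\psi(0)=0$.

Fix $h\in\mathbb C$ and put $w_n=v_n+ah$. By (2) and the bound on $b_n$, we have $\nu_n(A(w_n)\triangle A(v_n))=O(a)$. Hence $W_n(w_n)-W_n(v_n)=o_p(1)$. Equicontinuity on $\mathcal V_1$ gives
$$\psi_{n,w_n}(W_n)=\psi_n(h+W_n)-\psi_n(h)+o_p(1).$$
Subtracting (7) at $v_n$ from (7) at $w_n$ shows that $\psi_n(h+W_n)-\psi_n(W_n)$ is nonrandom up to $o_p(1)$. Therefore $\psi(h+W)-\psi(W)$ is almost surely constant.

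The support of $W$ in $\mathbb C$ is a linear subspace. By continuity, $\psi(h+w)-\psi(w)=\psi(h)$ for every $w$ in it. Taking $h=-w$ shows that $\psi$ is odd on the support. Thus $\mathbb E\psi_n(W)\to\mathbb E\psi(W)=0$ along the subsequence, contradicting Lemma 4(b).

*Step 3: Conditions $4_D$ and $2_D$.* By Lemma 4(a), relation (7) becomes
$$b_n(v)+\{W_n(v)-\mu_v(W_n)\}=Z_n(v)+o_p(1).$$
Along any sequence $v_n$, every subsequential weak limit of the right side is centered. The term in braces is centered and has variance at most $4M$. Uniform integrability gives $b_n(v_n)\to0$, which is Condition $4_D$. Then $W_n(v)=Z_n(v)+\mu_v(W_n)+o_p(1)$ uniformly, which gives Condition $2_D$.

*Step 4: Condition $2_1$.* This condition holds on every finite set of sites, by Theorem 1(b). Applying Step 2 and Proposition 1(a) to sets of two sites shows that every $R_{s,t}$ is regular.

Fix $t_0\in T$, and let $N$ denote an open ball around $t_0$. Call a quantity *negligible* if it tends to zero in probability as first $n\to\infty$ and then $N$ shrinks to $t_0$. Put $f_{t,y}=1_{A(t,y)}-1_{A(t_0,y)}$. We claim that
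$$\sup_{t\in N,\ y\le M}|W_n(f_{t,y})|\quad\text{is negligible.}\tag{8}$$
Granting this, tightness at $t_0$ and (6) show that every point of $\mathcal V_1$ has a neighborhood $\mathcal C$ with $\limsup_n\mathbb E\operatorname{osc}(W_n,\mathcal C)\le\varepsilon$. Compactness and Lemma 1 then give Condition $2_1$.

To prove (8), fix $\varepsilon>0$. By Step 1,
$$\nu_n(f_{t,y}^2)=2y\{1-R_{t,t_0}(1,1)\}+O(a)\tag{9}$$
uniformly. In both cases below we verify the hypothesis of the decoupling result, Lemma 7(b).

*Case I: $0<R_{s,t_0}(1,1)<1$ for some $s$.* For $t$ near $t_0$, the function $R_{s,t}$ is differentiable. Its gradient converges locally uniformly to that of $R_{s,t_0}$ as $t\to t_0$ (Rockafellar, 1970, Theorem 25.7). The function $x\mapsto\partial_2R_{s,t_0}(x,1)$ is continuous, at most $x$, and not identically zero. By homogeneity, there are $x_0>0$, $c\in(0,1/2]$ and $\Lambda>1$ such that, for $t$ near $t_0$,
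$$c\le\partial_2R_{s,t}\le1-c\quad\text{on }\ \mathcal K=\{(x,y)\in(0,\infty)^2:\Lambda^{-2}\le x_0y/x\le\Lambda\}.$$
Choose $K$ with $2/K<\Lambda^{-1}-\Lambda^{-2}$. Consider the $O(\log k)$ scales $u=M\Lambda^{-j}$, $j\ge0$, that are at least $K\varepsilon a$. For each, put
$$p=(s,x_0u),\qquad Q=A(p),\qquad\mathcal F_u=\{f_{t,y}:t\in N,\ u/\Lambda<y\le u\}.$$
For $f=f_{t,y}\in\mathcal F_u$, let $v=(p,(t,y))$ and $v_0=(p,(t_0,y))$. Then $W_n(f1_Q)=W_n(v)-W_n(v_0)$.

Tightness at $s$ and at $t_0$ gives $a\{|W_n(p)|+|W_n(t_0,y)|\}/u=o_p(1)$ uniformly; consider $u\le\sqrt a$ and $u>\sqrt a$ separately. Restrict attention to those $f$ with $|W_n(f)|\le2\varepsilon$. With probability tending to one, the level vectors of $v$, $v+aW_n$ and $v_0+aW_n$ then all lie in the convex set $\mathcal K$. The mean value theorem and the convergence of the gradients give
$$\psi_{n,v}(W_n)-\psi_{n,v_0}(W_n)=\lambda W_n(f)+\text{negligible},\qquad\lambda\in[c,1-c],$$
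uniformly in $u$ and in such $f$.

Almost surely there are no ties at $t_0$, so the ranks are constant near $t_0$. Hence $Z_n$ belongs to the closed set of functions $z$ for which $z(p,(t,y))\to z(p,(t_0,y))$ as $t\to t_0$, uniformly in $p$ and $y$. So does $Z$. It follows that $Z_n(v)-Z_n(v_0)$ is uniformly negligible. Now (7) yields
$$W_n(f1_Q)-\lambda W_n(f)=b_n(v_0)-b_n(v)+\text{negligible}.$$
For nonrandom choices of $u$ and $f$, both $W_n(f)$ and $W_n(f1_Q)$ are negligible, by (9). Thus the nonrandom term $b_n(v_0)-b_n(v)$ is uniformly negligible, and so is the left side.

Apply Lemma 7(b) to each $\mathcal F_u$. By (9), the sum of the variance bounds over all scales is at most
$$C\sup_{t\in N}\{1-R_{t,t_0}(1,1)\}+O(a\log k).$$
Outside an event of negligible probability, we therefore have $|W_n(f_{t,y})|\le2\varepsilon$ for all $t\in N$ and $y\ge y_1:=K\varepsilon a$. For $y\le y_1$, monotonicity then gives
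$$|W_n(f_{t,y})|\le\sqrt k\max\{G_n(t,y_1),G_n(t_0,y_1)\}\le(K+2)\varepsilon+o_p(1).$$
Since $K$ does not depend on $\varepsilon$, this proves (8).

*Case II: $R_{s,t_0}(1,1)\in\{0,1\}$ for all $s$.* By continuity, $R_{t,t_0}(1,1)=1$ for $t\in N$ if $N$ is small. As there are no ties at $t_0$, we have $Z_n((t_0,y),(t,y))\le0$ for all $t\in N$ and all $y$. The same holds for $Z$ and, by symmetry, for $-Z$. Hence $Z_n$ is uniformly $o_p(1)$ on these configurations.

Let $f=f_{t,y}$ satisfy $|W_n(f)|\le2\varepsilon$, and put $y'=G_n(t,y)=y+O_p(a)$. Let $I=\{i:V_i(t)<y\}$, and let $I'$ index the $ky'$ smallest values of $V_i(t_0)$. Both sets have $ky'$ elements. By Lemma 3,
$$|I\cap I'|\ge k\hat R_n((t_0,y'),(t,y'))=ky'-o_p(\sqrt k).$$
Order the sample by $V_i(t_0)$. Apart from $o_p(\sqrt k)$ entries, the vector $(f(V_i))_i$ is then plus or minus the indicator of a block of at most $2\varepsilon\sqrt k$ consecutive positions among the first $(M+1)k$.

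Attach an independent fair coin to each observation, and let $Q$ be the event that it shows heads. Hoeffding's inequality over the $O(k^2)$ blocks gives, uniformly in such $f$,
$$W_n(f1_Q)-\tfrac12W_n(f)=a\sum_if(V_i)\{1_Q(i)-\tfrac12\}=o_p(1).$$
Lemma 7(b) and (9) again give (8). ∎

*Proof of Corollaries 1 and 2.* Under Condition $4_D$, the function $R$ is continuous on $\mathcal V_2$. The family $\{R_{s,t}\}$ is then closed under pointwise limits. Combine Theorem 3 with Theorem 1 and Proposition 1(a). ∎

## 7. Proofs for the results of Section 4

*Proof of Theorem 4.* (a) By tightness, there is a finite subset of $\mathbb C$ whose $\varepsilon$-neighborhood contains $W_n$ with probability at least $1-\varepsilon$, for large $n$. Use Lemma 5 with $h$ in this set. There are $O(|\mathcal U_n|)$ pairs $(v,v^\pm)$, and (3) gives $\nu_n(A(v)\triangle A(v^\pm))=O(a)$. By (5), the largest increment of $W_n$ over these pairs is $o_p(1)$.

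The variable $W_n(v)-\mu_v(W_n)$ is a sum of independent centered terms that are uniformly $O(a)$. By (3), its covariance function converges uniformly to that of $\hat W$. The second assertion follows from Lindeberg's theorem along subsequences.

(b) Take the partition in Condition 5 with $\varepsilon=1/k$ and level bound $M+1$. Products of its cells partition $\mathcal V_{D_n}$ into $\exp\{o(\sqrt k)\}$ cells, each of width at most $2D_n/k=o(a)$. Let $A^+(v)$ and $A^-(v)$ be the union and intersection associated with the cell of $v$.

If $v$ and $w$ have the same sites and their levels differ by at most $Ka$, then
$$|W_n(w)-W_n(v)|\le\max_\pm|W_n(A^\pm(w))-W_n(A^\mp(v))|+o(1).$$
The right side involves $\exp\{o(\sqrt k)\}$ pairs of sets, with symmetric differences of measure $O(a)$. By (5), it is uniformly $o_p(1)$. Apply Lemma 5 with $h=W_n$. ∎

*Proof of Theorem 5(a).*

*Step 1: Isolated minima.* Let $t_j=(j-1)/d$ for $j=1,\ldots,d$, let $\gamma=d^{-1/2}$, and put
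$$H_j=\{B(t_i)\ge e^\gamma B(t_j)\text{ for all }i\ne j\},\qquad q_j=\mathbb E[B(t_j)1_{H_j}].$$
The events $H_j$ are disjoint, and $B(t_j)\le B(0)=1$ on $H_j$. Hence $\sum_jq_j\le1$.

Let $\mathbb P_0$ be Wiener measure for $\log B$. Under $\mathbb P_0$, the increments on the two sides of $t_j$ form independent symmetric random walks. The event $H_j$ occurs if both start with a step of at least $\gamma$ and never fall below their first position. By Sparre Andersen's formula, such a walk stays nonnegative for $d$ steps with probability $\binom{2d}d4^{-d}\ge1/(2\sqrt d)$. Therefore $\mathbb P_0(H_j)\ge c/d$.

The measure $\mathbb E[(\min B)1\{\cdot\}]$ is equivalent to $\mathbb P_0$ and does not depend on $d$. So there is $c'>0$ such that $\sum_{j\in I}q_j\ge c'$ whenever $|I|\ge d/2$. Thus fewer than $d/2$ indices have $q_j<c'/d$, and at most $d/4$ have $q_j>4/d$. Call the remaining indices *good*; there are at least $d/4$ of them.

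Lemma 8 with unit levels gives $\mathbb E\sup_{\mathcal V_d}W\ge c\,d^{1/4}$ for large $d$. By Gaussian concentration, $\sup_{\mathcal V_d}W\to\infty$ in probability as $d\to\infty$. Since $|\hat W-W|\le\|W\|$, and $Z_n\rightsquigarrow\hat W$ on each fixed $\mathcal V_d$, the last assertion of (a) follows.

The “if” part is Theorem 4(b). For the converse, pass to a subsequence along which $d:=\lfloor\kappa\sqrt k/\log k\rfloor\le D_n$ for some $\kappa>0$.

*Step 2: A large increment of $W_n$.* Let $L=\lfloor\gamma/(2a)\rfloor$, so that $L\ge k^{1/4}$ eventually. For good $j$ and $1\le l\le L$, consider the disjoint events
$$P_{j,l}=H_j\cap\{1+(l-1)a\le V(t_j)<1+la\},$$
and let $P$ be their union. By (4), $\nu_n(P_{j,l})=q_j\{a+O(k^{-2})\}$. The expected number of observations in $P_{j,l}$ thus lies in $[c_1\log k,c_2\log k]$, for some $c_1,c_2>0$. Also by (4), on $P_{j,l}$ we have
$$V(t_i)\le e^{-\gamma}(1+\gamma/2+k^{-2})<1,\qquad i\ne j.\tag{10}$$

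Replace the sample size temporarily by a Poisson variable with mean $n$. This adds or removes $O_p(k/\sqrt n)=o_p(\sqrt k)$ observations in $P$, and it makes the counts independent and Poisson. Fix $\varepsilon>0$ with $\varepsilon^2c_2\le1/8$. By Stirling's formula, a Poisson variable with large mean $\lambda$ exceeds $(1+\varepsilon)\lambda$ with probability at least $e^{-\varepsilon^2\lambda}$. Here this is at least $k^{-1/8}$. Except with probability at most $d\exp(-k^{1/8})$, every good $j$ therefore has an $l$ with such an excess.

Return to the original sample, and let $\hat l_j$ maximize $W_n(P_{j,l})$. We have shown that
$$\sum_{j\text{ good}}W_n(P_{j,\hat l_j})\ge c_3-o_p(1),\qquad c_3=\varepsilon c_1\kappa/4.$$
Let $\hat v$ have sites $t_j$, with level $1+(\hat l_j-1)a$ for good $j$ and level $1$ otherwise. By (10), the set $A(\hat v+a)\setminus A(\hat v)$ meets $P$ exactly in $\bigcup_jP_{j,\hat l_j}$. Its part outside $P$ has measure $O(a)$ and is determined by the observations in $P$. By Lemma 7(a), that part contributes $o_p(1)$. Hence
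$$W_n(\hat v+a)-W_n(\hat v)\ge c_3-o_p(1).\tag{11}$$

*Step 3: The ranks produce this increment.* The covariance of $W(\cdot,1)$ is
$$\mathbb E\min B+\mathbb E\bigl[\{B(s)-\min B\}\wedge\{B(t)-\min B\}\bigr].$$
This is a positive constant plus a covariance function. The constant functions therefore belong to the reproducing kernel Hilbert space of $W(\cdot,1)$, and hence to its support. So, for each $\eta>0$, the event
$$\{-1-\eta<W_n(t,x)<-1\ \text{ for all }t\in T,\ x\in[1,1+\gamma]\}$$
has probability bounded away from zero for large $n$.

On this event, Lemma 3 gives $\hat R_n(\hat v)\ge G_n(\hat v+a)$. Moreover, $\mu_{\hat v}(W_n)\ge-(1+\eta)R(\hat v)$, because all levels are at least one. Homogeneity gives $\psi_{n,\hat v}(1)\ge R(\hat v)/(1+\gamma)$. With (11) and Condition $4_\infty$, we obtain
$$\Delta_n(\hat v)\ge c_3-2\eta-o_p(1).$$
Taking $\eta=c_3/4$ shows that the expansion fails. ∎

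*Proof of Theorem 5(b).* By Theorem 3, it suffices to show that $W$ has no tight version on $\mathcal V_\infty$.

Let $(\zeta_i)$ be an orthonormal basis of the Gaussian space spanned by $\Gamma$. The continuous functions $\phi_i(t)=\mathbb E[\Gamma(t)\zeta_i]$ separate points. By Lemma 9, we may assume that $(\phi_1,\phi_2)(T)$ contains a square of side $\kappa>0$. Choose $d=m^2$ sites whose images form an $m\times m$ grid of mesh $\kappa/m$.

We first balance the levels, as in semidiscrete optimal transport (Aurenhammer, Hoffmann and Aronov, 1998). The function
$$y\mapsto\mathbb E\min_j\{y_j+\log B(t_j)\}-\frac1d\sum_jy_j$$
is differentiable and invariant under adding a constant to $y$. It tends to $-\infty$ as $\max y-\min y\to\infty$. Take a maximizer with $\min y=0$, and put $x_j=e^{y_j}$. The gradient vanishes there, so $\mathbb P(J=j)=1/d$ for all $j$.

Next we use the isolation argument of Mulmuley, Vazirani and Vazirani (1987). Condition on $\Gamma-\zeta_1\phi_1$. For each of the $m$ grid values of $\phi_1$, the minimum of the corresponding $\log X_j$ is affine in $\zeta_1$. The slopes are at least $\kappa/m$ apart, and the lower envelope has at most $m-1$ breakpoints. If the two lowest lines differ by less than $\gamma$, then $\zeta_1$ is within $\gamma m/\kappa$ of a breakpoint. This has probability at most $2\gamma d/\kappa$. The same holds for $\phi_2$. With $\gamma=\kappa/(16d)$, the two smallest $\log X_j$ thus differ by at least $\gamma$ with probability at least $3/4$.

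Choose $K$ with $\mathbb P(\max|\log B|\le K/2)\ge3/4$, and let $\Omega$ be the intersection of these two events. On $\Omega$ we have $y_J\le K$ and $X_J\ge e^{-K/2}$. Discard the points with $y_j>K$. The numbers $\pi_j=\mathbb P(\Omega,J=j)$ satisfy $\pi_j\le1/d$ and $\sum_j\pi_j\ge1/2$. In the notation of Lemma 8,
$$\sum_j\sqrt{\gamma q_j}\ge e^{-K/4}\sum_j\sqrt{\gamma\pi_j}\ge\tfrac12e^{-K/4}\sqrt{\gamma d}=\tfrac18e^{-K/4}\sqrt\kappa.$$
As $m\to\infty$, that lemma gives sets of configurations with bounded levels and vanishing $\rho$-diameter, on which the expected oscillation of $W$ stays away from zero. This is impossible for a tight Gaussian process. ∎

## Appendix A: Auxiliary results

Write $m_v(\phi)=\max_j\{\phi(t_j)-x_j\}$, so that $A(v)=\{m_v<0\}$.

**Lemma 6.** *Let $T=[0,1]$, $0<\varepsilon\le1\le L$ and $\theta=(2+\beta)/(2+2\beta)$. Every $v$ has a subconfiguration $v'$ of length at most $8(L/\varepsilon)^\theta$ such that $m_v-4\varepsilon\le m_{v'}\le m_v$ on $\mathcal H_L$.*

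*Proof.* Cover $[0,1]$ by $\lceil1/\ell\rceil$ intervals $[c,c+\ell]$, where $L\ell^{1+\beta}=\varepsilon$. On each, $\phi$ is within $\varepsilon$ of its tangent at $c$.

Fix an interval that contains a site. For $s\in[-L,L]$, let $j(s)$ maximize $s(t_j-c)-x_j$ over the points with sites in this interval. The loss from using $j(s_0)$ instead of $j(s)$ lies between $0$ and $(s-s_0)(t_{j(s)}-t_{j(s_0)})$. In particular, $t_{j(s)}$ is nondecreasing in $s$.

Let $q=\lceil\ell^{-\beta/2}\rceil$. Split $[-L,L]$ into at most $2q$ sets, on each of which $s/(2L)+t_{j(s)}/\ell$ varies by at most $1/q$. Keep one index $j(s_0)$ for each set. The loss is at most $2L\ell/q^2\le2\varepsilon$, and the tangent approximation adds $2\varepsilon$. In total we keep at most $8\ell^{-1-\beta/2}=8(L/\varepsilon)^\theta$ points. ∎

In the next lemma the observations may carry independent marks. The *data in $Q$* are the indices and values of the observations that fall in a given set $Q$.

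**Lemma 7.** *Let $\mathcal F$ be a class of functions with $|f|\le1$ and $\nu_n(f^2)\le\sigma^2$.*

(a) *If $f\in\mathcal F$ is chosen as a function of the data in $Q$, then $\mathbb E\,W_n(f1_{Q^c})^2\le2\sigma^2$.*

(b) *Let $c\in(0,1/2]$ and $\eta=c\varepsilon/8\ge2a$. Let $\Omega$ be the event that every $f\in\mathcal F$ with $|W_n(f)|\le2\varepsilon$ satisfies $|W_n(f1_Q)-\lambda W_n(f)|\le\eta$ for some $\lambda\in[c,1-c]$. Then*
$$\mathbb P\Bigl(\Omega,\ \sup_{\mathcal F}|W_n(f)|>2\varepsilon\Bigr)\le6\sigma^2/\eta^2.$$

*Proof.* (a) Given the data in $Q$, the other observations are i.i.d. from the law conditioned on $Q^c$. The conditional variance of $W_n(f1_{Q^c})$ has expectation at most $\sigma^2$. The conditional mean is $W_n(Q^c)\,\nu_n(f1_{Q^c})/\nu_n(Q^c)$. Its second moment is at most $\sigma^2$, by the Cauchy–Schwarz inequality.

(b) The event $\Omega$ is unchanged when $Q$ and $Q^c$ are exchanged. It therefore suffices to bound $\mathbb P(\Omega,\sup_{\mathcal F}|W_n(f1_Q)|>\varepsilon)$ by $3\sigma^2/\eta^2$.

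Stop the partial sums that define $W_n(f1_Q)$ at the first index at which one of them exceeds $\varepsilon$ in absolute value, and select such an $f$. Its stopped sum has absolute value in $(\varepsilon,\varepsilon+2a]$. The rest of its sum is conditionally centered, with variance at most $\sigma^2$. By (a) and Chebyshev's inequality, outside an event of probability $3\sigma^2/\eta^2$,
$$\varepsilon-\eta\le|W_n(f1_Q)|\le\varepsilon+2\eta,\qquad|W_n(f1_{Q^c})|\le\eta.$$
Then $|W_n(f)|\le2\varepsilon$, while $|W_n(f1_Q)-\lambda W_n(f)|\ge c(\varepsilon-\eta)-\eta>\eta$ for every $\lambda\in[c,1-c]$. So $\Omega$ fails. ∎

**Lemma 8.** *Given $v$ and $\gamma>0$, put $q_j=\mathbb E[X_j1\{X_i\ge e^\gamma X_j\text{ for all }i\ne j\}]$. Obtain $v_I$ from $v$ by multiplying the levels with indices in $I$ by $e^\gamma$. Then $\rho^2(v_I,v_{I'})\le(e^\gamma-1)R(v)$ and*
$$\mathbb E\max_IW(v_I)\ge(2\pi)^{-1/2}\sum_j\sqrt{\gamma q_j}.$$

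*Proof.* The first bound follows from $X_*\le X_*(v_I)\le e^\gamma X_*$. On the event in the definition of $q_j$, the variable $X_*(v_I)$ equals $e^\gamma X_j$ if $j\in I$, and $X_j$ otherwise. Hence $\rho^2(v_I,v_{I'})\ge\gamma\sum_{j\in I\triangle I'}q_j$. Apply the Sudakov–Fernique inequality, comparing with $\sum_{j\in I}\sqrt{\gamma q_j}\,\zeta_j$ for independent standard normal $\zeta_j$. ∎

The last lemma is a version of the projection theorem of Nöbeling (1932).

**Lemma 9.** *If countably many continuous functions $\phi_i$ separate the points of $T=[0,1]^r$, $r\ge2$, then $(\phi_i,\phi_j)(T)$ has nonempty interior for some $i\ne j$.*

*Proof.* Otherwise all these compact sets are nowhere dense. By Baire's theorem, there are numbers $c_i$ such that $(\phi_i,\phi_j)(T)$ misses $(c_i+\mathbb Q)\times(c_j+\mathbb Q)$ for all $i\ne j$.

The compact level sets $\{\phi_i=z\}$, $z\in c_i+\mathbb Q$, are then pairwise disjoint. Each is totally disconnected, since every other $\phi_j$ omits a dense set of values on it. Finite intersections of sets $\{z<\phi_i<z'\}$, with $z,z'\in c_i+\mathbb Q$, form a base of the topology of $T$. Their boundaries lie in finite disjoint unions of these level sets, so they have dimension at most zero. Hence $T$ has topological dimension at most one, which is false. ∎

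## References

Aurenhammer, F., Hoffmann, F. and Aronov, B. (1998). Minkowski-type theorems and least-squares clustering. *Algorithmica* **20**.

Bolthausen, E. (1978). Weak convergence of an empirical process indexed by the closed convex subsets of $I^2$. *Z. Wahrsch. Verw. Gebiete* **43**.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* **334**.

Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

Bücher, A. and Dette, H. (2013). Multiplier bootstrap of tail copulas with applications. *Bernoulli* **19**.

Bücher, A. and Pakzad, C. (2024). The empirical copula process in high dimensions: Stute's representation and applications. arXiv:2405.05597.

Bücher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* **42**.

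Drees, H. and Huang, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. *J. Multivariate Anal.* **64**.

Dudley, R. M. (1999). *Uniform Central Limit Theorems*. Cambridge University Press.

Einmahl, J. H. J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* **40**.

Einmahl, J. H. J. and Lin, T. (2006). Asymptotic normality of extreme value estimators on $C[0,1]$. *Ann. Statist.* **34**.

Einmahl, J. H. J. and Segers, J. (2021). Empirical tail copulas for functional data. *Ann. Statist.* **49**. arXiv:2001.11408.

Falk, M. (2019). *Multivariate Extreme Value Theory and D-Norms*. Springer.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18**.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. In *Algorithmic Learning Theory*. Springer.

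Mulmuley, K., Vazirani, U. V. and Vazirani, V. V. (1987). Matching is as easy as matrix inversion. *Combinatorica* **7**.

Nöbeling, G. (1932). Die Projektionen einer kompakten $n$-dimensionalen Menge in $R_k$. *Ergebnisse Math. Kolloq.* **4**.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* **18**.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
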